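# The Chen–Han congruence without a string structure, and in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Han proved that Sig(M, Λ²T) ≡ Â(M, T) mod 3 for 24-dimensional string manifolds, where both sides are in fact zero. We prove this congruence for all oriented 24-manifolds with p₁ ≡ 0 mod 3, where both sides can be nonzero, and we determine all mod 3 congruences of this kind. For string manifolds we prove a sharp mod 3 divisibility of twisted signatures in every dimension 24k with 3 ∤ k. We also show that 24 is the only dimension 4k ≥ 16 in which an odd prime always divides Sig(M, Λ²T), and we prove a conjecture of Han and Huang.

## 1. Known and new results

Manifolds are smooth, closed and oriented, of dimension n divisible by 4. Let T = TM⊗ℂ have Chern roots ±xᵢ. Put
$$\hat A(M,Z)=\int_M\prod\frac{x_i/2}{\sinh (x_i/2)}\,\mathrm{ch}\,Z,\qquad \mathrm{Sig}(M,Z)=\int_M\prod\frac{x_i}{\tanh (x_i/2)}\,\mathrm{ch}\,Z .$$
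These numbers lie in ℤ[1/2] and ℤ respectively. Let πⱼ be the j-th elementary symmetric function of the classes $y_i=e^{x_i}+e^{-x_i}-2$. Then $\sum_i t^i\Lambda^iT=\sum_j\pi_jt^j(1+t)^{n-2j}$, so
$$T=\pi_1+n,\qquad \Lambda^2T=\pi_2+(n-2)\pi_1+\tbinom n2. \tag{1}$$
A *tensor bundle* is an element of ℤ[π₁, π₂, …]. A *p₁-number* is a Pontryagin number with a factor p₁. We write W for the Witten genus, E₂ⱼ for the Eisenstein series and Δ for the discriminant.

### Previous results

- Chen and Han [CH2] proved Sig(M, Λ²T) ≡ Â(M, T) mod 3 for string 24-manifolds. Since 24 | Â(M, T) (Teichner; Mahowald–Hopkins [MH]), it follows that 3 | Sig(M, Λ²T).
- Han and Huang [HH] found a basis M₁, …, M₄ of $\Omega^{String}_{24}$ and deduced the optimal divisibility 96 | Sig(M, Λ²T). They conjectured that 24 divides Â(M₁, Z) and Sig(M₁, Z) for all $Z=T^{\otimes i}\otimes\Lambda^jT\otimes S^kT$.
- Wu and Wang [WW] obtained families of mod 3 congruences for string manifolds of dimension at most 28. As in [CH2], the proofs use only spin integrality and the vanishing of the p₁-numbers.
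- In dimension 24k, the coefficient of Δᵏ in W(M) is divisible by 24/gcd(24, k) (Hopkins [Ho]; see [AHR, BR]).

### New results

**Theorem A.** *Let M be oriented of dimension n ≤ 24, with p₁(M) = 0 in H⁴(M; ℤ/3). Then*
$$\mathrm{Sig}(M,\pi_1+\pi_2)\equiv\hat A(M,\pi_1)\pmod 3. \tag{2}$$
*Under the same hypothesis on p₁, (2) has counterexamples in every dimension n ≥ 28. For n = 24 the following hold.*

1. *Sig(M, Λ²T) ≡ Â(M, T) mod 3. Both sides can be nonzero, even for spin M.*
2. *For every tensor bundle Z, the residues of Sig(M, Z) and Â(M, Z) mod 3 are explicit linear combinations of Â(M), Â(M, T), Sig(M) and Sig(M, T). These four residues take all 81 possible values.*
3. *Suppose a linear mod 3 congruence among the numbers Sig(·, Z) and Â(·, Z) holds for all spin 24-manifolds with vanishing p₁-numbers. Then it holds for M.*

The hypothesis is homotopy invariant and needs no spin structure. Part 3 extends the 24-dimensional mod 3 congruences of [WW] to this class of manifolds.

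For a real bundle V, set
$$\Phi(V)=\bigotimes_{m\ge1}S_{q^m}V_{\mathbb C},\qquad \Xi(V)=\bigotimes_{m\ge1}\Lambda_{q^m}V_{\mathbb C}\otimes\Lambda_{q^{m-1/2}}V_{\mathbb C}\otimes\Lambda_{-q^{m-1/2}}V_{\mathbb C}.$$
Write $\Phi(TM)\otimes\Xi(TM)=\sum_k\Theta_kq^k$. Up to a scalar factor, this is the Liu–Wang series [LW] with parameters (1,1).

**Theorem B.** *Let M be a string manifold of dimension 24k, where 3 ∤ k. Then*
$$3\mid \mathrm{Sig}(M,\Theta_k).$$
*For each such k, the modulus cannot be raised to 9, and the divisibility fails for some spin manifold with vanishing p₁-numbers.*

*More generally, let V be a spin bundle of even rank over M with p₁(V) = 0 and spinor bundle 𝕊(V). Then 3 divides the coefficient of qᵏ in Â(M, 𝕊(V)⊗Φ(TM)⊗Ξ(V)).*

For k = 1 we have Sig(M, Θ₁) ≡ Sig(M, Λ²T) mod 3 (§2.3). The Chen–Han divisibility is therefore the first member of this infinite family. The next theorem shows that the twisting bundle cannot remain Λ²T.

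**Theorem C.** *Let D(n) be the greatest common divisor of Sig(M, Λ²T) over all string n-manifolds.*

1. *For n ≥ 16 and n ≠ 24, D(n) is a power of 2.*
2. *For n ≥ 8, the congruence Sig(M, Λ²T) ≡ Â(M, T) mod 3 holds for all string n-manifolds if and only if n = 12 or 24.*
3. *Every string manifold of dimension n ≥ 12 satisfies Sig(M, Λ²T) ≡ −(n/2) Sig(M) mod 128.*
4. *Let n ≥ 16 and n ≠ 24. Then D(n) = 32 if n ≡ 4, 8 mod 16, and 32 | D(n) if n ≡ 12 mod 16. If 16 | n and 512 ∤ n, then D(n) is the largest power of 2 dividing n/2.*

We do not determine the exact power of 2 when n ≡ 12 mod 16 or 512 | n.

Finally, let $\mathcal R_n\subset\Omega_n^{SO}\otimes\mathbb Z[1/2]$ consist of the classes with vanishing p₁-numbers. Let $\mathcal S_n\subset\mathcal R_n$ be the image of $\Omega_n^{String}\otimes\mathbb Z[1/2]$. The quotient measures the odd congruences on string manifolds that do not follow from the vanishing of the p₁-numbers.

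**Theorem D.**

1. *In every dimension, $3\mathcal R_n\subset\mathcal S_n$. The quotient $\mathcal R_n/\mathcal S_n$ is isomorphic to the kernel of multiplication by $\beta_1\in\pi_{10}^s$ on $\Omega^{String}_{n-11}\otimes\mathbb Z_{(3)}$.*
2. *The rational class M₁/24 is represented by a spin manifold. In particular, the Han–Huang conjecture is true.*

## 2. Manifolds with p₁ ≡ 0 mod 3

On ℂP², the class π₁ is divisible by 3, the higher πⱼ vanish, and Â ≡ Sig ≡ 1 mod 3. Taking the product with ℂP² therefore preserves the hypothesis on p₁ and the residues of Â(M, Z) and Sig(M, Z), for Z a fixed polynomial in the πⱼ. So assume in §§2.1–2.3 that n = 24 and p₁ ≡ 0 mod 3.

Write a, b, c, d, e, f for π₁, …, π₆, and put
$$I(Z)=\hat A(M,Z)\bmod 3,\qquad \mu=p_6[M]\bmod 3.$$

### 2.1. Cohomological relations

Work in H*(M; ℤ/3), and let $s_j=\sum x_i^{2j}$. We have s₁ = 0 and
$$\mathcal P^1s_1=2s_2,\qquad \mathcal P^3s_2=4s_5,\qquad s_3=s_1^3,\qquad s_6=s_2^3.$$
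Together with Newton's identities, this gives
$$s_1=s_2=s_3=s_5=s_6=0,\qquad p_1=p_2=p_5=0. \tag{3}$$

The Wu classes vⱼ ∈ H⁴ʲ are defined by $v_ju=\mathcal P^ju$ for $u\in H^{24-4j}$. They satisfy Wu's formula 𝒫(v) = p [MS, §19]. Hence v₁ = v₂ = 0 and v₃ = p₃. Since 𝒫¹p₃ = 2(p₁p₃ − 4p₄) = p₄, we get v₄ = 0. Instability gives v₅ = v₆ = 0. Consequently
$$p_6=\mathcal P^3v_3=p_3^2,\qquad u^3=\mathcal P^4u=v_4u=0\quad\text{for all }u\in H^8. \tag{4}$$

Give a, b, c, d, e, f the *weights* 2, 3, 3, 4, 5, 6.

**Lemma 1.** *I vanishes on monomials of weight at least 7. Moreover I(a³) = 0 and I(c²) = I(e) = I(f) = μ.*

*Proof.* Let ℱʳ be the set of rational classes Σωᵢ, with ωᵢ ∈ H⁴ⁱ, such that each $3^{i-r}\omega_i$ comes from $H^{4i}(M;\mathbb Z_{(3)})$. Then ℱʳℱˢ ⊂ ℱʳ⁺ˢ and $\int_M\mathcal F^7\subset3\mathbb Z_{(3)}$.

The valuation bounds ν₃((2i+1)!) ≤ i and ν₃((2i)!) ≤ i − 1, for i ≥ 1, show that Â(TM) ∈ ℱ⁰ and ch πⱼ ∈ ℱʲ.

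Now $\mathrm{ch}\,a=\sum_{i\ge1}2s_i/(2i)!$. For i = 1, …, 6, the numbers $3^{i-2}/(2i)!$ have valuations −1, −1, −1, 0, −1, −1. So ch a ∈ ℱ² by (3).

Let ψ be the second Adams operation. It multiplies the degree 4i component of the Chern character by 4ⁱ, and 2b = a² − (ψa − 4a). Hence ch b ∈ ℱ³. This proves the first assertion.

By (4), I(c²) = I(f) = μ. Direct expansion gives Â(M, e) = (p₁p₅/24 − p₆/2)[M]. By (3), 9 divides p₁p₅[M], so I(e) = μ.

Finally, let αᵢ be a 3-integral lift of $3^{i-2}\cdot2s_i/(2i)!$. Let γᵢ = 3ⁱÂᵢ, which is a 3-integral polynomial in the Pontryagin classes. Then
$$I(a^3)=\int_M\Big(\sum\gamma_i\Big)\Big(\sum\alpha_i\Big)^3=\int_M(\gamma_3\alpha_1^3+\alpha_2^3)\pmod 3 .$$
Modulo 3, γ₃ is a multiple of p₃ = v₃, and v₃α₁³ = 𝒫³(α₁³) = (𝒫¹α₁)³. Both terms therefore vanish by (4). ∎

### 2.2. All twisted indices

From now on, compute modulo 3 and modulo monomials of weight at least 7. Put z = a + b + c + d + e + f and
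$$\rho=\prod\cosh(x_i/2)=\prod(1+y_i/4)^{1/2}\equiv(1+z)^{1/2}.$$
Then ρ ≡ 1 − z + z² + z³ and ρ⁻¹ ≡ 1 + z + z³.

We have Sig(M, Z) = 2¹²Â(M, ρZ). Doubling all Chern roots gives Â(M, ρ⁻¹ψZ) = 2¹²Â(M, Z). Thus
$$\mathrm{Sig}(M,Z)\equiv I\big((1-z+z^2+z^3)Z\big), \tag{5}$$
$$I\big((1+z+z^3)\psi Z-Z\big)=0. \tag{6}$$

**Proposition 2.** *The functional I is determined by I(1), I(a), I(b) and μ. Its values on the remaining monomials of weight at most 6 are*
$$I(a^2)=I(b),\qquad I(c)=-I(a)-I(b)-\mu,\qquad I(d)=-\mu,\qquad I(a^3)=0,$$
$$I(ab)=I(ac)=I(ad)=I(b^2)=I(bc)=I(c^2)=I(e)=I(f)=\mu .$$

*Proof.* We have ψyᵢ = 4yᵢ + yᵢ² ≡ yᵢ + yᵢ². The monomial symmetric functions in the yᵢ that we need are
$$\begin{aligned}&m_2=a^2-2b,\qquad m_{21}=ab-3c,\qquad m_{22}=b^2-2ac+2d,\\ &m_{211}=ac-4d,\qquad m_{221}=bc-3ad+5e,\qquad m_{222}=c^2-2bd+2ae-2f,\\ &m_{2111}=ad-5e,\qquad m_{2211}=bd-4ae+9f.\end{aligned}$$
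They give
$$\begin{aligned}\psi a&\equiv a+b+a^2,&\psi b&\equiv b-d+ab+ac+b^2,\\ \psi c&\equiv c-d-e+f+ac+bc+c^2,&\psi d&\equiv d+e+ad.\end{aligned}$$
By (6), I vanishes on each entry in the right column below.

| Z | (1 + z + z³)ψZ − Z |
|---|---|
| d | e − ad |
| ab | b² − ad |
| ac | bc − ad |
| a² | b² − ab |
| b | −d − ab + ac − ad − b² + bc |
| c | −d − e + f − ac − ad − bc − c² |
| a | b − a² − ab + ac + ad + b² + bc + a³ |
| 1 | a + b + c + d + e + f + a³ |

By Lemma 1, the first four rows give I(ad) = I(b²) = I(bc) = I(ab) = μ. The next two rows give I(ac) − I(d) = 2μ and I(ac) + I(d) = 0. The last two give I(a²) and I(c). ∎

### 2.3. The congruence

Substituting Proposition 2 into (5) gives, modulo 3,
$$\begin{aligned}\mathrm{Sig}(M)&\equiv I(1)+I(b)+\mu,\\ \mathrm{Sig}(M,a)&\equiv I(a)-I(b),\\ \mathrm{Sig}(M,b)&\equiv\mathrm{Sig}(M,a^2)\equiv I(b).\end{aligned} \tag{7}$$
Adding the last two lines proves (2). By (1), this is the congruence in Theorem A(1).

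Equations (7) also express I(1), I(a), I(b) and μ in terms of the four numbers in A(2). Together with (5) and Proposition 2, this proves the first sentence of A(2).

Since Θ₁ = 2T − ψT ≡ a − b − a², we also obtain Sig(M, Θ₁) ≡ I(a) ≡ Sig(M, Λ²T).

### 2.4. Two examples

Let X be a smooth complete intersection of r quadrics, of real dimension 4k, with hyperplane class h. Put y = eʰ + e⁻ʰ − 2. Then X is spin when r is odd, p₁(X) = (2k + 1 − 3r)h², and
$$\sum_j\pi_jt^j=\frac{(1+ty)^{2k+r+1}}{(1+t(4y+y^2))^r},\qquad \hat A(X,Z)=2^r\,[y^k]\,(1+y/4)^{(r-1)/2}Z.$$
The second formula follows by substituting 2 sinh(h/2) for h as the variable in the usual residue formula.

For (k, r) = (4, 5), we have π₁ = −6y − 5y², so Â(X) = 0 and Â(X, T) = −10. The spin 24-manifold X₀ = X × K3 × K3 has p₁ ≡ 0 mod 3, μ = 0 and Â(X₀, T) = −40. This completes A(1).

For (k, r) = (7, 1), we have p₁ = 12h² and Â(X, π₁) = 0. Modulo 3 and y⁸,
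$$\pi_1+\pi_2\equiv-y^2+y^3+y^4,\qquad \rho=\frac{(1+y/4)^8}{1+y/2}\equiv\frac1{1-y^2}.$$
Hence Sig(X, π₁ + π₂) ≡ 2. Products of X with copies of ℂP² violate (2) in every dimension n ≥ 28.

## 3. The Han–Huang conjecture and the rest of Theorem A

For j ≥ 2, let Aⱼ be the rational bordism class of dimension 4j whose only nonzero Pontryagin number is pⱼ, normalized by Â(Aⱼ) = 1. These classes generate $\Omega_*^{String}\otimes\mathbb Q$ as a polynomial ring. By [HBJ], W(Aⱼ) = E₂ⱼ = 1 + εⱼq + ⋯, where
$$(\epsilon_2,\epsilon_3,\epsilon_4,\epsilon_5)=(240,-504,480,-264).$$
In particular, $\int_{A_j}2s_j/(2j)!=\epsilon_j$.

The Kervaire–Milnor manifolds M₀⁸ and M₀¹² have classes −A₂ and −2A₃. By [MH, HH], M₁ = 24N, where
$$N=(A_3^2-A_2^3)/1728.$$

*Proof of Theorem D(2).* Let φ(y) = 1 + φ₁y + φ₂y² + ⋯ have indeterminate coefficients, and let F = ∏φ(yᵢ). The coefficients of F as a series in the φⱼ are the monomial symmetric functions, so they span the tensor bundles. The map M ↦ Â(M, F) is a ring homomorphism.

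Write log φ = Σgᵢyⁱ/i. The gᵢ are integer polynomials in the φⱼ. Then Â(Aⱼ, F) = 1 + εⱼℓⱼ, where ℓⱼ is the coefficient of 2x²ʲ/(2j)! in log φ(2 cosh x − 2). Explicitly,
$$\ell_2=g_1+6g_2,\qquad \ell_3=g_1+30g_2+120g_3.$$
Therefore
$$\begin{aligned}\hat A(N,F)&=\frac{(1-504\ell_3)^2-(1+240\ell_2)^3}{1728}\\&=-(g_1+20g_2+70g_3)+147\ell_3^2-100\ell_2^2-8000\ell_2^3.\end{aligned} \tag{8}$$
So Â(N, Z) is an integer for every tensor bundle Z.

A rational class of dimension divisible by 8 with this property is represented by a spin manifold. This is the spin Hattori–Stong theorem; see [St] at odd primes and [ABP] at 2. Hence Sig(N, Z) is an integer too, and both indices of M₁ = 24N are divisible by 24. ∎

*End of the proof of Theorem A.* Proposition 2 describes a four-dimensional space of functionals, with coordinates (I(1), I(a), I(b), μ). By the characteristic numbers in [HH], the string manifolds (M₀⁸)³, M₃ = M₀⁸ × 𝕆P² and M₄ have coordinates
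$$(-1,0,0,0),\qquad(0,0,-1,0),\qquad(0,0,0,-1).$$
The manifold X₀ has I(a) ≠ 0, so these four manifolds give a basis. Taking disjoint unions proves A(2).

Modulo 3 we have g₁ = φ₁, g₂ = 2φ₂ − φ₁² and g₃ ≡ φ₁³. So (8) reduces to −φ₁ − φ₂ + φ₁². On N, therefore, I(a) = −1 and I(b) = I(a²) = 1, and I vanishes on all other monomials. This is the functional of Proposition 2 with coordinates (0, −1, 1, 0).

Thus N and the three string manifolds also give a basis. All four are spin classes with vanishing p₁-numbers. A linear congruence that holds on them holds on the whole space, which proves A(3). ∎

## 4. Proof of Theorem D(1)

Localize at an odd prime p and let X = MString. For p ≥ 5, let Y = S⁰. For p = 3, let Y = S⁰ ∪ e⁴ ∪ e⁸ be the 8-skeleton of BP; its consecutive cells are attached by ±α₁. Let i: X → X∧Y be the inclusion of the bottom cell. We use three known results.

- X∧Y is a wedge of even suspensions of BP (Hovey–Ravenel [HR]). In particular, $H_*X$ is free and even.
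- The Hurewicz map $\pi_*BP\to K_*BP$ is injective with torsion-free cokernel (Hattori–Stong [St]).
- K(ℤ,3) is acyclic for mod p K-theory (Anderson–Hodgkin [AH]).

The fibre of BString → BSpin is K(ℤ,3). By the Thom isomorphism, KₙX → KₙMSO is therefore an isomorphism mod p. Both groups are free, so this map is injective with torsion-free cokernel.

Let x ∈ ℛₙ, viewed as an element of πₙX⊗ℚ. Its K-theory Hurewicz image is integral in KₙMSO, and hence lies in KₙX. The first two results then show that ix ∈ πₙ(X∧Y). Conversely, if ix is integral then so is the image of x in πₙMSO⊗ℚ, because MSO → MSO∧Y splits. Thus
$$\mathcal R_n\cong\pi_n(X\wedge Y)\cap i(\pi_nX\otimes\mathbb Q). \tag{9}$$
For p ≥ 5 this says that ℛₙ = 𝒮ₙ.

Let p = 3. Since π₃X = ℤ/3 and π₇X = 0, three times the unit of X extends to a map Y → X. The composite X∧Y → X∧X → X sends ix to 3x. Hence 3ℛₙ ⊂ 𝒮ₙ.

Put C = Y/S⁰. By (9), ℛₙ/𝒮ₙ is the torsion subgroup of the kernel of ∂: πₙ(X∧C) → πₙ₋₁X.

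There is a cofibre sequence S¹¹ → C → Σ⁴Y. The homotopy of X∧Y is even and torsion-free, and πₙ₋₁₁X is finite. So this sequence identifies the torsion of πₙ(X∧C) with πₙ₋₁₁X. On this subgroup, ∂ is multiplication by the composite S¹¹ → C → S¹. That composite is the Toda bracket ±⟨α₁, α₁, α₁⟩ = ±β₁. ∎

## 5. Proof of Theorem B

Consider a modular form $G=\sum_{i=0}^kc_iE_4^{3i}\Delta^{k-i}$ with integer cᵢ. We claim that
$$\text{the constant term of }G/\Delta^k\text{ is congruent to }c_0\pmod3. \tag{10}$$
Indeed, E₄ ≡ E₂ ≡ 1 mod 3. For i ≥ 1, the series $E_2\Delta^{-i}=-\frac1i\,q\frac{d}{dq}\Delta^{-i}$ has constant term zero.

Put w(V) = Â(V) ch Φ(V). This class is multiplicative in V. For a string 24k-manifold M′ we have ∫w(TM′) = qᵏW(M′)/Δᵏ. Since 3 ∤ k, Hopkins's theorem says that 3 | c₀ for G = W(M′). So (10) gives
$$3\ \Big|\ [q^k]\int_{M'}w(TM'). \tag{11}$$

Let V be as in the theorem, of rank 2r. Use the factorization
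$$\prod_m(1-q^me^{2x})=\prod_m(1-q^me^x)(1+q^me^x)(1-q^{m-1/2}e^x)(1+q^{m-1/2}e^x)$$
to obtain
$$\omega:=w(V)/w(\psi V)=2^{-r}\,\mathrm{ch}\big(\mathbb S(V)\otimes\Xi(V)\big).$$
The component of ω in cohomological degree zero is 1. Hence
$$Q(l)=[q^k]\int_Mw(TM)\,\omega^l$$
is a polynomial in l with rational coefficients.

Let l be a sufficiently large power of 2. By the Adams conjecture (Quillen [Q]), the virtual real bundle ξ = l(ψV − V) is stably fibre homotopy trivial. It is also string, because p₁(V) = 0 and p₁(ψV) = 4p₁(V).

The bundle $\nu_M+\xi$ is then fibre homotopy equivalent to the stable normal bundle $\nu_M$, so the top class of its Thom space is spherical. Transversality gives a degree one map g: M′ → M with TM′ stably equal to g*(TM − ξ). Thus M′ is string, and (11) gives Q(l) ∈ 3ℤ.

The integers $l=2^{2\cdot3^s}$ converge 3-adically to 1 as s → ∞. Hence $Q(1)\in3\mathbb Z_{(3)}$. This proves the general assertion. Taking V = TM gives 3 | Sig(M, Θₖ).

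For sharpness, consider the ring homomorphism
$$\mathcal L(M)=\prod_m(1-q^m)^{\dim M}\sum_k\mathrm{Sig}(M,\Theta_k)q^k.$$
The sum here equals $2^{\dim M/2}\int w(TM)^2/w(\psi TM)$. It follows that ℒ(Aⱼ) = 4ʲ(2 − 4ʲ)E₂ⱼ, and so
$$\mathcal L(N)=\frac{3968^2E_6^2+224^3E_4^3}{1728}=15616E_4^3-3968^2\Delta .$$
By (10), Sig(Nᵏ, Θₖ) ≡ (−1)ᵏ mod 3. Thus Nᵏ is the required spin counterexample.

By Theorem D(1), some class 2ˢ·3Nᵏ is represented by a string manifold. Its twisted signature is not divisible by 9. ∎

## 6. Proof of Theorem C

### 6.1. Examples

The map
$$\Psi(M)=\mathrm{Sig}(M)+\mathrm{Sig}(M,T)\,t+\mathrm{Sig}(M,\Lambda^2T)\,t^2\pmod{t^3}$$
is a ring homomorphism. On Aⱼ, the signatures twisted by 1, π₁ and π₂ are
$$4^j(2-4^j),\qquad4^j\epsilon_j,\qquad(2-2^{2j-1})4^j\epsilon_j.$$
The last value follows from 2π₂ = π₁² + 4π₁ − ψπ₁. By (1),
$$\begin{aligned}\Psi(A_2)&=-32(7-64t+196t^2),&\Psi(A_3)&=-128(31+624t-2994t^2),\\ \Psi(A_2^2-A_4)&=2^9\cdot225\,(1+248t^2),&\Psi(A_2A_3-A_5)&=2^{11}\cdot945\,(1+16t-82t^2).\end{aligned}$$

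The Cayley plane P = 𝕆P² has signature 1 and Â-genus 0. Its class is therefore a multiple of A₂² − A₄.

In dimension 20 we use a Cayley plane bundle, as [HH] does in dimension 24. Choose a complex line bundle L on K3 with c₁(L)² = 12. The spin bundle 2L ⊕ ℝ⁵ and the inclusion Spin(9) ⊂ F₄ define an 𝕆P²-bundle B₀ → K3.

The fixed point of Spin(9) gives a section. Along it, the vertical tangent bundle is the rank 16 spinor bundle, which has p₁ = 4c₁(L)² = 48. This cancels p₁(K3) = −48. The fibre is 7-connected, so B₀ is string.

The signature of B₀ is −16, by multiplicativity over a simply connected base. Its Â-genus vanishes, because shrinking the fibres gives positive scalar curvature. Its class is therefore a multiple of A₂A₃ − A₅.

By [HH], the manifold M₄ has W = 0, Â(M₄, Λ²T) = 0, signature 8 and Sig(M₄, Λ²T) = 2208. The 24-dimensional identity Sig(M, T) = 2¹¹Â(M, Λ²T − 47T + 900) of [CH2, Lemma 2.3] gives Sig(M₄, T) = 0.

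We thus have the following classes in $\Omega_*^{String}\otimes\mathbb Z[1/2]$.

| Class | Dimension | Ψ |
|---|---|---|
| G = M₀⁸/32 | 8 | 7 − 64t + 196t² |
| H = M₀¹²/256 | 12 | 31 + 624t − 2994t² |
| P | 16 | 1 + 248t² |
| J = (49P − G²)/64 | 16 | 14t + 83t² |
| B = −B₀/16 | 20 | 1 + 16t − 82t² |
| F = M₄/8 | 24 | 1 + 276t² |
| U = (7F − GP)/64 | 24 | t |

The classes P, B, F and U have zero Witten genus.

### 6.2. Odd primes

The following products, with j ≥ 0, cover every dimension n ≥ 16 except 24.

| n | Classes | Values of Sig(·, Λ²T) |
|---|---|---|
| 16 | P, J | 248, 83 |
| 20 | B, GH | −82, −54818 |
| 28 | GB, HP | −1402, 4694 |
| 32 + 16j | UGPʲ | −64 |
| 36 + 16j | JBPʲ, UHPʲ | 307, 624 |
| 40 + 16j | UJPʲ, JFPʲ | 14, 83 |
| 44 + 16j | UBPʲ | 16 |

In each row the greatest common divisor is a power of 2. This proves part 1.

The first class in each row has zero Witten genus, hence Â(·, T) = 0, while its listed value is prime to 3. So the congruence in part 2 fails in these dimensions. It also fails on A₂, where its two sides are −6272 and 248. It holds for n = 12 and n = 24 by (1) and (2). This proves part 2.

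### 6.3. The prime 2

The Hirzebruch class $L=\prod x_i/\tanh x_i$ has 2-integral coefficients, and
$$\mathrm{Sig}(M,\psi T)=n\,\mathrm{Sig}(M)+\sum_{j\ge1}\frac{2\cdot16^j}{(2j)!}\int_Ms_jL .$$
On a string manifold, s₁ = 0. Also s₂ = −2p₂ is divisible by 4, because p₂ ≡ w₄² = 0 mod 2. The coefficient for j = 2 is 64/3, and for j ≥ 3 it has 2-adic valuation at least 2j + 2. Hence Sig(M, ψT) ≡ n Sig(M) mod 256.

Chen and Han [CH1] proved that 256 | Sig(M, T⊗T) for spin manifolds of dimension at least 12. Since 2Λ²T = T⊗T − ψT, part 3 follows.

If n ≡ 4 mod 8, then 16 | Sig(M) by Ochanine's theorem [O]. The mod 2 Wu classes of a string manifold vanish in degrees not divisible by 8 [Hk]. So if n ≡ 8 mod 16, the intersection form is even and 8 | Sig(M). In both cases, part 3 gives 32 | D(n).

By part 3, the twisted signatures of B₀ × Pʲ and M₄ × Pʲ are 32 mod 64. With part 1, this gives D(n) = 32 in the stated dimensions.

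If 16 | n and 512 ∤ n, part 3 shows that the 2-part of n/2 divides D(n). Equality follows from part 1 and $\mathrm{Sig}(P^{n/16},\Lambda^2T)=31n/2$. ∎
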